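\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cotimes}{\mathbin{\square}}
\newcommand{\coinv}{{}^{\mathrm{co}\,C}}
\newcommand{\Wmax}{W^{\mathrm{max}}}
\newcommand{\Wone}{\underline{W_1}}
\newcommand{\Focc}{\mathbf{FOCC}}
\newcommand{\dgCoalg}{\mathbf{dgCoalg}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title[Maximal Prolongations from a Single Equation]{Maximal Prolongations of Codifferential Calculi from a Single Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
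We give a short proof of Benner's theorem that every first-order codifferential calculus has a maximal prolongation, which is an explicit differential graded coalgebra with a universal property. We embed the cotensor powers of the calculus into tensor powers of the base coalgebra. There a single linear equation defines both the prolongation and its differential. The coalgebra axioms follow from a telescoping sum, and the universal property from $\partial^2=0$. The same embedding gives short proofs of the classification of equivariant calculi by quantum tangent spaces, and of the description of their prolongations by quadratic coalgebras. The ground field is arbitrary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the approach to noncommutative geometry initiated by Woronowicz \cite{Wor89}, one chooses the $1$-forms over an algebra and then builds the forms of higher degree from them. The largest possible outcome is called the maximal prolongation \cite[Appendix B]{Dur96}, \cite{Schau96}. Quantum homogeneous spaces can be described by coalgebras as well as by algebras, so one wants the same construction over a coalgebra $C$. The $1$-forms are then replaced by a \emph{first-order codifferential calculus}: a bicomodule $W$ with a coderivation $\delta\colon W\to C$ for which $w\mapsto w_{(-1)}\otimes\delta(w_{(0)})$ is injective.

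The universal first-order example is due to Doi \cite{Doi81}, and its higher-order version to Khalkhali \cite{Kha97}. Borowiec and Mieszkalski \cite{BM26} studied general first-order calculi. Benner \cite{Ben26} constructed the maximal prolongation $\Wmax_\bullet$ of any such calculus. He proved that $W\mapsto\Wmax_\bullet$ is right adjoint to the functor that extracts a first-order calculus from a dg coalgebra \cite[Proposition 3.17 and Theorem 3.19]{Ben26}. Closely related is the work of Flood, Lobbia and Tendas \cite{FLT25} on monoids in monoidal additive categories, a setting that includes coalgebras if one takes the opposite of the category of vector spaces. They start from the universal higher-order calculus, and obtain an adjunction between first-order and higher-order calculi.

Our aim is a simpler proof of Benner's theorem, including his explicit formulas. He defines the degree two part first, the higher degrees as intersections, and the differential as an alternating sum. It must then be checked in turn that this sum takes values in the cotensor power, that it takes values in the intersection, that it squares to zero, and that it is a coderivation. The universal property requires further computations in degree two and in higher degrees. We observe instead that
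\[
j_n\colon W^{\square n}\to C^{\otimes(n+1)},\qquad
w^1\otimes\dots\otimes w^n\mapsto w^1_{(-1)}\otimes\delta(w^1_{(0)})\otimes\delta(w^2)\otimes\dots\otimes\delta(w^n)
\]
is injective, so that for $x\in W^{\square n}$ the equation
\[
j_{n-1}(\partial x)=\delta^{\otimes n}(x)
\]
has at most one solution $\partial x$. \emph{The maximal prolongation consists of those $x$ for which a solution exists.} Applying the counit to this equation gives $\partial^2=0$. Applying an alternating sum of coproducts shows simultaneously that these $x$ form a subcoalgebra and that $\partial$ is a coderivation. Elements coming from another dg coalgebra arrive with a solution, and this is the universal property (Theorem \ref{ThmMain}). These arguments treat all degrees alike, and the universal higher-order calculus need not be constructed beforehand.

The ingredients have classical origins. Our equation is dual to the rule $d(a_0\,da_1\cdots da_n)=da_0\,da_1\cdots da_n$, and restricting to the elements where it is solvable is dual to enlarging an ideal $J$ of universal forms to $J+dJ$. We compute with convolution products in the manner of Quillen \cite{Qui88}. One short calculation of Benner's is adapted in Proposition \ref{PropComparison}, where it serves only to recover his formulas.

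We also reprove the two structure theorems for equivariant calculi, \cite[Theorems 5.6 and 5.10]{Ben26}. The first is a coalgebra counterpart of a theorem of Hermisson \cite[Theorem 2]{Her02}. Benner derives them from the categorical equivalences of Takeuchi \cite{Tak79} and Schneider \cite{Sch90}. We use only one elementary step from that theory, which we prove, and we need faithful flatness on one side only. The results of \cite{Ben26} on dual algebras and on quantized flag manifolds are not discussed here.

\medskip
\emph{Summary of the Paper.} Section \ref{SecPrelim} sets up convolution products and cotensor coalgebras. Section \ref{SecCalculi} recalls the definitions concerning codifferential calculi and proves the main theorem. Section \ref{SecEquivariant} treats quantum homogeneous spaces.

\section{Preliminaries on coalgebras}\label{SecPrelim}

We work over an arbitrary field $k$. We fix a coalgebra $C$ and put $C^+=\ker\varepsilon$. Left coactions are denoted by $\lambda$ and right coactions by $\rho$. Juxtaposition of maps means composition, and tensor products of maps carry no implicit signs.

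\subsection{Graded coalgebras and convolution}

Let $D=\bigoplus_{n\ge0}D_n$ be a graded coalgebra, and let $\Delta_{p,q}\colon D_{p+q}\to D_p\otimes D_q$ be the components of its coproduct. Each $D_n$ is a $D_0$-bicomodule with $\lambda=\Delta_{0,n}$ and $\rho=\Delta_{n,0}$. A linear map given on one $D_n$ is extended to $D$ by zero. The \emph{convolution} of $\alpha\colon D\to V$ and $\beta\colon D\to V'$ is
\[
\alpha*\beta=(\alpha\otimes\beta)\Delta\colon D\to V\otimes V'.
\]
It is associative with unit $\varepsilon$, and it is preserved by precomposition with coalgebra maps. We write $\alpha^{*n}$ for convolution powers.

A \emph{dg coalgebra} is a graded coalgebra with a map $\partial$ of degree $-1$ such that $\partial^2=0$ and
\begin{equation}\label{eq:Leibniz}
\Delta_{p,q}\partial=(\partial\otimes\id)\Delta_{p+1,q}+(-1)^p(\id\otimes\partial)\Delta_{p,q+1}\qquad(p,q\ge0).
\end{equation}
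Iterating this rule gives, for maps $\alpha_i$ defined on $D_{p_i}$,
\begin{equation}\label{eq:LeibnizConv}
(\alpha_1*\dots*\alpha_m)\partial=\sum_{i=1}^m(-1)^{p_1+\dots+p_{i-1}}\,\alpha_1*\dots*(\alpha_i\partial)*\dots*\alpha_m.
\end{equation}

\subsection{Cotensor coalgebras}

The \emph{cotensor product} $M\cotimes N$ of a right and a left $C$-comodule is the kernel of
\[
\kappa=\rho\otimes\id-\id\otimes\lambda\colon M\otimes N\to M\otimes C\otimes N.
\]
The \emph{cotensor coalgebra} $X=T^c_C(W)$ of a bicomodule $W$ has components $X_0=C$ and $X_n=W^{\square n}\subseteq W^{\otimes n}$. The maps $\Delta_{0,n}$ and $\Delta_{n,0}$ are the outer coactions, and for $p,q\ge1$ the map $\Delta_{p,q}$ is the inclusion of $X_{p+q}=X_p\cotimes X_q$ into $X_p\otimes X_q$. We need only the following graded case of Nichols' mapping property \cite{Nich78}.

\begin{lemma}\label{LemNichols}
Let $D$ be a graded coalgebra and $f\colon D_0\to C$ a coalgebra map. Let $h\colon D_1\to W$ be $C$-bicolinear, that is, $\lambda h=f*h$ and $\rho h=h*f$. Then $F_0=f$ and $F_n=h^{*n}$ for $n\ge1$ define a map of graded coalgebras $F\colon D\to X$.
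\end{lemma}

\begin{proof}
Applying $\rho$ to the $i$-th factor of $h^{*n}$, or $\lambda$ to the $(i+1)$-st, gives $h^{*i}*f*h^{*(n-i)}$ in both cases. Hence $F_n$ takes values in $X_n$, and $\Delta_{p,q}F_{p+q}=F_p*F_q$ for all $p,q\ge 0$. The counits vanish in positive degrees, so $F$ preserves them because $f$ does.
\end{proof}

\section{Codifferential calculi}\label{SecCalculi}

\subsection{First- and higher-order calculi}\label{SecDefinitions}

The material of this subsection comes from \cite{Doi81,BM26,Ben26}. A \emph{coderivation} on a $C$-bicomodule $W$ is a linear map $\delta\colon W\to C$ with
\[
\Delta\delta=(\id\otimes\delta)\lambda+(\delta\otimes\id)\rho.
\]
Applying $\varepsilon\otimes\varepsilon$ gives $\varepsilon\delta=2\varepsilon\delta$, so $\varepsilon\delta=0$ in every characteristic.

\begin{definition}
The pair $(W,\delta)$ is a \emph{first-order codifferential calculus} if the map $j=(\id\otimes\delta)\lambda\colon W\to C\otimes C^+$ is injective.
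\end{definition}

Since $C\otimes C=\Delta(C)\oplus(C\otimes C^+)$, we may identify Doi's universal bicomodule $W^u=(C\otimes C)/\Delta(C)$ with $C\otimes C^+$. It is a first-order calculus with structure maps
\begin{equation}\label{eq:Universal}
\lambda=\Delta\otimes\id,\qquad\rho=\id\otimes\Delta-\Delta\otimes\id,\qquad\delta^u=\varepsilon\otimes\id,
\end{equation}
and its own map $j$ is the identity. For any coderivation, $j\colon W\to W^u$ is left colinear and satisfies $\delta^uj=\delta$. It is also right colinear, being congruent to $-(\delta\otimes\id)\rho$ modulo $\Delta(C)$. Thus $W/\ker j\cong j(W)$ is a first-order calculus. In particular, for a dg coalgebra $D$ the coderivation $\partial\colon D_1\to D_0$ yields a first-order calculus $\Wone(D)=D_1/\ker j$ over $D_0$. One calls $D$ a \emph{codifferential calculus} if the map $D\to T^c_{D_0}(\Wone(D))$ given by Lemma \ref{LemNichols} is injective.

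Let $(W',\delta')$ and $(W,\delta)$ be first-order calculi over $C'$ and $C$. A coalgebra map $f\colon C'\to C$ is \emph{codifferentiable} if $\delta h=f\delta'$ for some $C$-bicolinear $h\colon W'\to W$. These maps are the morphisms of the category $\Focc$. Such an $h$ satisfies $jh=(f\otimes f)j'$. This holds even if $\delta'$ is merely a coderivation, and then $h$ kills $\ker j'$. Consequently a coalgebra map $f\colon D_0\to C$ is codifferentiable with respect to $\Wone(D)$ and $W$ if and only if
\begin{equation}\label{eq:Codifferentiable}
\delta h=f\partial\quad\text{for some $C$-bicolinear map }h\colon D_1\to W.
\end{equation}
It follows that restricting morphisms to degree zero makes $\Wone$ a functor $\dgCoalg\to\Focc$.

\subsection{The defining equation}

Fix a first-order calculus $(W,\delta)$ over $C$. Let $X=T^c_C(W)$, and let $\pi\colon X\to C$ be the projection. Note that $\delta^{*n}$ is the restriction of $\delta^{\otimes n}$ to $X_n$ for $n\ge1$. Put
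\[
j_n=\pi*\delta^{*n}\colon X_n\to C^{\otimes(n+1)},
\]
so that $j_0=\id$ and $j_1=j$.

\begin{lemma}\label{LemInjective}
The map $j_n$ is injective on $X_n$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $n\ge2$. On $X_n=X_{n-1}\cotimes W$ the injective map $\id\otimes j$ equals $\rho\otimes\delta$, so $\id\otimes\delta$ is injective there. Since $j_n=(j_{n-1}\otimes\id)(\id\otimes\delta)$, the claim follows by induction.
\end{proof}

\begin{definition}\label{DefP}
Let $P_0=C$, and for $n\ge1$ let $P_n=\{x\in X_n\mid\delta^{*n}(x)\in j_{n-1}(X_{n-1})\}$. For $x\in P_n$ define $\partial x\in X_{n-1}$ by
\begin{equation}\label{eq:Defining}
j_{n-1}(\partial x)=\delta^{*n}(x),
\end{equation}
and let $\partial=0$ on $P_0$. In particular $P_1=W$, and $\partial=\delta$ on $P_1$.
\end{definition}

\begin{proposition}\label{PropDG}
The space $P=\bigoplus_nP_n$ is a graded subcoalgebra of $X$, and $(P,\partial)$ is a dg coalgebra.
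\end{proposition}

\begin{proof}
Let $x\in P_n$ with $n\ge2$. Applying $\varepsilon$ to the first factor of \eqref{eq:Defining} and using $\varepsilon\delta=0$, we get
\begin{equation}\label{eq:Square}
\delta^{*(n-1)}(\partial x)=0.
\end{equation}
By Definition \ref{DefP}, this says that $\partial x\in P_{n-1}$ and $\partial^2x=0$.

On $C^{\otimes m}$ let $b=\sum_{i=1}^m(-1)^{i-1}\id^{\otimes(i-1)}\otimes\Delta\otimes\id^{\otimes(m-i)}$. Since $\Delta\delta=\pi*\delta+\delta*\pi$, the sum $b\,\delta^{*m}$ telescopes:
\[
b\,\delta^{*m}=\pi*\delta^{*m}-(-1)^m\,\delta^{*m}*\pi.
\]
As $\Delta\pi=\pi*\pi$, it follows that
\[
b\,j_p=\pi*\pi*\delta^{*p}-\pi*(b\,\delta^{*p})=(-1)^p\,j_p*\pi.
\]
Now let $x\in P_{p+q+1}$ with $p,q\ge0$, and apply $(-1)^pb$ to the first $p+1$ factors of \eqref{eq:Defining}. By the last two formulas the result is
\begin{equation}\label{eq:Key}
(j_p\otimes j_q)\Delta_{p,q}\partial x
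=(\delta^{*(p+1)}\otimes j_q)\Delta_{p+1,q}x+(-1)^p(j_p\otimes\delta^{*(q+1)})\Delta_{p,q+1}x
\end{equation}
in $C^{\otimes(p+1)}\otimes C^{\otimes(q+1)}$.

Let $r$ be the quotient map of $C^{\otimes(p+1)}$ by $j_p(X_p)$. Applying $r\otimes\id$ to \eqref{eq:Key} leaves
\[
(r\delta^{*(p+1)}\otimes j_q)\Delta_{p+1,q}x=0.
\]
The kernel of $r\delta^{*(p+1)}$ on $X_{p+1}$ is $P_{p+1}$ and $j_q$ is injective, so $\Delta_{p+1,q}x\in P_{p+1}\otimes X_q$. Dividing the second factor by $j_q(X_q)$ instead gives $\Delta_{p,q+1}x\in X_p\otimes P_{q+1}$. Since $P_0=X_0$, we conclude that
\[
\Delta(P)\subseteq(P\otimes X)\cap(X\otimes P)=P\otimes P.
\]
We may therefore substitute $\delta^{*(p+1)}=j_p\partial$ and $\delta^{*(q+1)}=j_q\partial$ in \eqref{eq:Key}. Cancelling the injective map $j_p\otimes j_q$ gives \eqref{eq:Leibniz}.
\end{proof}

\subsection{The maximal prolongation}

We recall Benner's construction \cite[Section 3.4]{Ben26}, written with the identification $W^u=C\otimes C^+$. He puts $\Wmax_0=C$, $\Wmax_1=W$ and $\delta_1=\delta$. The space $\Wmax_2$ is the largest subbicomodule of $W\cotimes W$ that $\delta\otimes\delta$ maps into $j(W)$, and $\delta_2=j^{-1}(\delta\otimes\delta)$ on it. For $n\ge3$,
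\begin{align}
\Wmax_n&=\bigcap_{i=1}^{n-1}W^{\square(i-1)}\cotimes\Wmax_2\cotimes W^{\square(n-i-1)},\label{eq:BennerSpace}\\
\delta_n&=\sum_{i=1}^{n-1}(-1)^{i-1}\,\id^{\otimes(i-1)}\otimes\delta_2\otimes\id^{\otimes(n-i-1)}.\label{eq:BennerDiff}
\end{align}
A priori, $\delta_n$ is only a map $\Wmax_n\to W^{\otimes(n-1)}$.

\begin{proposition}\label{PropComparison}
For every $n\ge1$ we have $P_n=\Wmax_n$, and $\partial=\delta_n$ on this space.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. By Proposition \ref{PropDG} the space $P_2$ is a subbicomodule, which settles $n=2$. Let $n\ge3$. By induction,
\[
\Wmax_n=(P_2\cotimes X_{n-2})\cap(W\cotimes P_{n-1}),
\]
and this contains $P_n$ because $P$ is a subcoalgebra. Conversely, let $x\in\Wmax_n$, and consider the elements $u=(\partial\otimes\id)x$ and $v=(\id\otimes\partial)x$ of $W\otimes X_{n-2}$. Two instances of \eqref{eq:Leibniz} are
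\[
\rho\partial=(\partial\otimes\id)\rho-\id\otimes\delta\ \text{ on }P_2,\qquad
\lambda\partial=(\id\otimes\partial)\lambda+\delta\otimes\id\ \text{ on }P_{n-1}.
\]
Since $x$ lies in both cotensor products, they give
\[
\kappa u=-(\id_W\otimes\delta\otimes\id_{X_{n-2}})x=\kappa v.
\]
Hence $u-v\in X_{n-1}$. Now $j_{n-1}$ is a restriction of $j\otimes\delta^{*(n-2)}$. The latter map sends $u$ to $\delta^{*n}(x)$ by \eqref{eq:Defining}, and it kills $v$ by \eqref{eq:Square}. So $j_{n-1}(u-v)=\delta^{*n}(x)$, which means that $x\in P_n$ and $\partial x=u-v$. By induction, $u-v=\delta_n(x)$.
\end{proof}

We can now prove the main theorem, which is \cite[Proposition 3.17 and Theorem 3.19]{Ben26}.

\begin{theorem}\label{ThmMain}
Let $(W,\delta)$ be a first-order codifferential calculus over $C$.
\begin{enumerate}
\item The pair $(\Wmax_\bullet,\delta_\bullet)$ is a codifferential calculus, and $\Wone(\Wmax_\bullet)=W$.
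\item Let $D$ be any dg coalgebra, and let $f\colon D_0\to C$ be codifferentiable with respect to $\Wone(D)$ and $W$. Then exactly one morphism of dg coalgebras $D\to\Wmax_\bullet$ equals $f$ in degree zero.
\end{enumerate}
Consequently $W\mapsto\Wmax_\bullet$ extends to a functor $\Focc\to\dgCoalg$ that is right adjoint to $\Wone$.
\end{theorem}

\begin{proof}
By Proposition \ref{PropComparison} we may replace $(\Wmax_\bullet,\delta_\bullet)$ by $(P,\partial)$. This is a dg coalgebra by Proposition \ref{PropDG}. We have $\Wone(P)=P_1=W$, and the canonical map $P\to X$ is the inclusion. This proves (1).

For (2), put $\sigma=f\partial$. Choose $h$ as in \eqref{eq:Codifferentiable}, and let $F\colon D\to X$ be the map of graded coalgebras from Lemma \ref{LemNichols}. Then $\pi F=f$ and $\delta F=\sigma$. Since $\sigma\partial=0$, only the first term of \eqref{eq:LeibnizConv} survives in
\[
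j_{n-1}F\partial=(f*\sigma^{*(n-1)})\partial=\sigma^{*n}=\delta^{*n}F.
\]
By Definition \ref{DefP}, this says both that $F(D_n)\subseteq P_n$ and that $\partial F=F\partial$. For uniqueness, any dg morphism $G\colon D\to P$ extending $f$ satisfies $\pi G=f$ and $\delta G=\sigma$. Hence $j_nG=f*\sigma^{*n}$, and Lemma \ref{LemInjective} gives $G=F$.

Finally, (2) says that the identity $\Wone(P)\to W$ is a universal arrow from the functor $\Wone$ to $W$. The existence of such an arrow for every $W$ is one of the equivalent definitions of a right adjoint \cite[IV.1, Theorem 2]{Mac98}.
\end{proof}

\section{Equivariant codifferential calculi}\label{SecEquivariant}

Let $U$ be a Hopf algebra and $H\subseteq U$ a subalgebra with $\Delta(H)\subseteq H\otimes U$. From now on $C$ is the left $U$-module coalgebra $U/UH^+$, and $e=[1]\in C$. Tensor products of $U$-modules over $k$ carry the diagonal action. A first-order calculus is \emph{equivariant} if it is equipped with a left $U$-action for which $\lambda$, $\rho$ and $\delta$ are $U$-linear. Isomorphisms of such calculi are taken over $\id_C$.

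\subsection{Coinvariants}

Let $V$ be a left $U$-module. For $h\in H$ we have $he=\varepsilon(h)e$, and therefore $h(e\otimes v)=e\otimes hv$. This gives a $U$-linear map
\[
\chi_V\colon U\otimes_HV\to C\otimes V,\qquad x\otimes_Hv\mapsto x(e\otimes v)=[x_{(1)}]\otimes x_{(2)}v.
\]
It is bijective, with inverse $[x]\otimes v\mapsto x_{(1)}\otimes_HS(x_{(2)})v$. The inverse is well defined because $\Delta(H)\subseteq H\otimes U$ and $h_{(1)}S(h_{(2)})=\varepsilon(h)1$.

For a left $C$-comodule $M$, write $\coinv M=\{m\in M\mid\lambda m=e\otimes m\}$. The next lemma is a standard step in the descent theory of \cite{Tak79,Sch90}. For the full equivalence under a one-sided hypothesis, which we do not need, see \cite[Theorem 3.1]{Bic23}.

\begin{lemma}\label{LemDescent}
Suppose that $U$ is flat as a right $H$-module. Let $M$ be a left $U$-module with a $U$-linear left $C$-coaction. Then the action map $U\otimes_H\coinv M\to M$ is bijective.
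\end{lemma}

\begin{proof}
The space $\coinv M$ is the kernel of the $H$-linear map $\theta\colon M\to C\otimes M$, $m\mapsto\lambda m-e\otimes m$. We have
\[
\chi_{C\otimes M}(\id\otimes_H\theta)=(\id\otimes\lambda-\Delta\otimes\id)\chi_M,
\]
since both sides are $U$-linear and agree on $1\otimes_Hm$. By flatness, $\chi_M$ therefore maps $U\otimes_H\coinv M$ bijectively onto $C\cotimes M=\lambda(M)$. For $m\in\coinv M$ it sends $x\otimes_Hm$ to $\lambda(xm)$, and $\lambda$ is injective.
\end{proof}

\subsection{Classification by quantum tangent spaces}

Following \cite{Ben26}, we call a subspace $T\subseteq C^+$ a \emph{quantum tangent space} if $HT\subseteq T$ and $\Delta(T)\subseteq(T\oplus ke)\otimes C$. Write $c^+=c-\varepsilon(c)e$. The second condition then says that $t_{(1)}^+\otimes t_{(2)}=\Delta t-e\otimes t$ lies in $T\otimes C$ for all $t\in T$.

\begin{theorem}\label{ThmClassification}
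Suppose that $U$ is faithfully flat as a right $H$-module. For each quantum tangent space $T$, the module $U\otimes_HT$ is an equivariant first-order calculus with $\delta(x\otimes_Ht)=xt$ and
\[
\lambda(x\otimes_Ht)=[x_{(1)}]\otimes(x_{(2)}\otimes_Ht),\qquad
\rho(x\otimes_Ht)=(x_{(1)}\otimes_Ht_{(1)}^+)\otimes x_{(2)}t_{(2)}.
\]
Every equivariant first-order calculus over $C$ is isomorphic to $U\otimes_HT$ for exactly one $T$.
\end{theorem}

\begin{proof}
The maps \eqref{eq:Universal} are $U$-linear, and so is the map $j$ of any equivariant calculus. By Section \ref{SecDefinitions}, the assignment $W\mapsto j(W)$ therefore identifies isomorphism classes of equivariant calculi with $U$-stable subbicomodules of $C\otimes C^+$. The coinvariants of $C\otimes C^+$ are $e\otimes C^+$, and on them
\begin{equation}\label{eq:OnCoinvariants}
h(e\otimes t)=e\otimes ht,\qquad\rho(e\otimes t)=e\otimes(\Delta t-e\otimes t).
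\end{equation}
So $T\subseteq C^+$ is a quantum tangent space precisely when $e\otimes T$ is an $H$-stable subbicomodule.

In that case $U(e\otimes T)$ is a $U$-stable subbicomodule. By flatness, $\chi_{C^+}$ identifies it with $U\otimes_HT\subseteq U\otimes_HC^+$. The stated formulas hold for $x=1$ by \eqref{eq:Universal} and \eqref{eq:OnCoinvariants}, and hence for all $x$ by $U$-linearity. By faithful flatness, distinct submodules $T\subseteq C^+$ give distinct subspaces $U\otimes_HT$.

Conversely, let $W\subseteq C\otimes C^+$ be a $U$-stable subbicomodule. Then $\coinv W=W\cap(e\otimes C^+)$ is an intersection of $H$-stable subbicomodules. It therefore equals $e\otimes T$ for a quantum tangent space $T$, and $W=U(e\otimes T)$ by Lemma \ref{LemDescent}.
\end{proof}

\subsection{Higher orders}

If $W$ is equivariant, then $X$ is a graded $U$-module coalgebra, and $j_n$ and $\delta^{*n}$ are $U$-linear. Definition \ref{DefP} thus shows that $\Wmax_\bullet=P$ is $U$-stable and has a $U$-linear differential.

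For a subspace $R\subseteq T\otimes T$, let $\mathfrak C(T,R)$ be the quadratic coalgebra. Its components are $k$, $T$ and $\bigcap_{i=1}^{n-1}T^{\otimes(i-1)}\otimes R\otimes T^{\otimes(n-i-1)}$ for $n\ge2$, and its coproduct is deconcatenation.

\begin{corollary}\label{CorQuadratic}
In the situation of Theorem \ref{ThmClassification}, let $W=U\otimes_HT$. Suppose that the right coaction on $T$ is trivial, that is, $t_{(1)}^+\otimes t_{(2)}=t\otimes e$ for all $t\in T$. Put
\[
R=(T\otimes T)\cap U(e\otimes T)\subseteq C\otimes C.
\]
Then $\Wmax_\bullet\cong U\otimes_H\mathfrak C(T,R)$ as graded $U$-module coalgebras, and hence also as $C$-bicomodules. The coproduct on the right is the $U$-linear extension of deconcatenation.
\end{corollary}

\begin{proof}
Let $I=\coinv W=1\otimes_HT$, which $\delta$ maps bijectively onto $T$. Since $\rho w=w\otimes e$ for $w\in I$, every left comodule $M$ satisfies
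\[
\coinv(W\cotimes M)=I\cotimes M=I\otimes\coinv M.
\]
Hence $\coinv X_n=I^{\otimes n}$, where $I^{\otimes0}=ke$, and the coproduct of $X$ restricts to deconcatenation on these spaces. As $j(W)=U(e\otimes T)$, the map $\delta\otimes\delta$ identifies $(I\otimes I)\cap P_2$ with $R$. By \eqref{eq:BennerSpace}, the $H$-linear maps $\delta^{*n}$ therefore identify $\coinv\Wmax_\bullet$ with $\mathfrak C(T,R)$. Now apply Lemma \ref{LemDescent} to $\Wmax_\bullet$, whose coproduct is $U$-linear.
\end{proof}

The space $R$ is the one denoted by $\check R$ in \cite[Proposition 5.9]{Ben26}. Thus Theorem \ref{ThmClassification} and Corollary \ref{CorQuadratic} contain \cite[Theorems 5.6 and 5.10]{Ben26}.

\end{document}
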